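\documentclass[12pt]{article}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ce}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{List decoding at the Plotkin point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can a binary code of length $r$ be if every Hamming ball of radius $\tau r$ contains at most two codewords? In 1986, Blinovsky showed that the answer is exponential in $r$ for $\tau<1/4$ and bounded for $\tau>1/4$. We settle the remaining case $\tau=1/4$ by proving that such a code has at most $4(r+1)$ words, which is attained whenever there is a Hadamard matrix of order $r+1\geq 8$. The bound follows from a common generalization of theorems of Rankin and Rosenfeld: among any $4r+1$ nonzero vectors in $\R^r$, some three form pairwise acute angles. We also determine the maximum size up to an absolute constant factor for every length and every $\tau\geq 1/4$. Finally, for any fixed list size, we show that the largest list-decodable spherical code in $\R^r$ at the critical radius of Blachman and Few has size $(2+o(1))r$.
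\end{abstract}

\section{Introduction}

Let $A(r,e,\ell)$ denote the maximum size of a code $C\subseteq\{0,1\}^r$ such that every Hamming ball of radius $e$ contains at most $\ell$ words of $C$. Such \emph{list-decodable codes} were introduced in the 1950s by Elias \cite{E57} and Wozencraft \cite{W58}, and they allow a receiver to narrow a message with up to $e$ errors down to $\ell$ candidates. Blinovsky \cite{B86} proved that every list size has a threshold, often called its \emph{Plotkin point}, such that $A(r,\lfloor\tau r\rfloor,\ell)$ grows exponentially with $r$ when $\tau$ is below the threshold and stays bounded when $\tau$ is above it. For both $\ell=1$ and $\ell=2$, the threshold is $1/4$.

When $\ell=1$, the behavior at the threshold itself is classical. Indeed, Plotkin's bound \cite{P60} gives
\begin{equation}\label{eq_plotkin}
A(r,\lfloor r/4\rfloor,1)\leq 2(r+1),
\end{equation}
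and a Hadamard matrix of order $r+1\geq4$ yields a code attaining it. Lists of size two can behave quite differently. Alon, Bukh, and Polyanskiy \cite{ABP19} showed that if $\tau=1/4+\eps$ and the length is unrestricted, then the largest code has size $\Theta(\eps^{-3/2})$ for $\ell=2$, as opposed to $\Theta(\eps^{-1})$ for $\ell=1$. Their theorem gives no bound when $\eps=0$, and to our knowledge even the order of growth of $A(r,\lfloor r/4\rfloor,2)$ has remained open. We show that at the threshold, a second candidate exactly doubles the bound \eqref{eq_plotkin}.

\begin{theorem}\label{main}
For all $r\in\N$, we have $A(r,\lfloor r/4\rfloor,2)\leq 4(r+1)$. Equality holds if $r\geq 7$ and there is a Hadamard matrix of order $r+1$.
\end{theorem}

The geometric fact behind \eqref{eq_plotkin} is the theorem of Rankin \cite{R55} that $\R^r$ contains at most $2r$ nonzero vectors with no positive inner product. Let us call a finite family of nonzero vectors \emph{almost obtuse} if among any three of its members, some two have inner product at most $0$. We allow a family to contain repeated vectors. Rankin's theorem and the Ramsey bound of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS80} imply that such a family in $\R^r$ has size $O(r^2/\log r)$, and we know of no better earlier estimate. We will deduce Theorem~\ref{main} from the following exact result.

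\begin{theorem}\label{obtuse}
For all $r\in\N$, the maximum size of an almost obtuse family in $\R^r$ is $4r$.
\end{theorem}

\begin{remark}\label{rosenfeld}
Taking every vector twice shows that Theorem~\ref{obtuse} contains Rankin's theorem. It also contains the theorem of Rosenfeld \cite{R91}, answering a question of Erd\H{o}s, that a set $V$ of nonzero vectors in $\R^r$ with an orthogonal pair among any three has size at most $2r$. Indeed, the $2|V|$ vectors $\pm v$ with $v\in V$ form an almost obtuse family. A different extension of Rosenfeld's theorem, in which the product of the three inner products in each triple is assumed to be nonpositive, was given in \cite{BFGMPV23}. Note also that no linear bound survives if three is replaced by a large constant, by a construction of Alon and Szegedy \cite{AS99}.
\end{remark}

Above the threshold, the same argument recovers the upper bound of Alon, Bukh, and Polyanskiy with an explicit constant. Together with a construction, it gives the order of magnitude of $A(r,e,2)$ for every length, which shows in particular that codes of size $\Theta(\eps^{-3/2})$ first appear at length $\Theta(\eps^{-3/2})$. Below, we read $1/0$ as $\infty$.

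\begin{theorem}\label{above}
There is an absolute constant $c>0$ such that the following holds. If $r\in\N$, $e$ is an integer with $\lfloor r/4\rfloor\leq e\leq r$, and $\eps=\frac{e+1}{r+1}-\frac14$, then
\[
c\min\left(r,\eps^{-3/2}\right)\leq A(r,e,2)\leq 4\min\left(r+1,\left(1+\frac{1}{4\eps}\right)^{3/2}\right).
\]
\end{theorem}

To go below the threshold, we use the theorem of Balla \cite{B23} that for all $k,r\in\N$, any $2r+k$ unit vectors in $\R^r$ include two whose inner product is at least
\begin{equation}\label{eq_balla}
\frac{(8k/27+1)^{1/3}-1}{2r+k}.
\end{equation}
It allows us to show that the size remains linear when the radius is decreased by a constant.

\begin{theorem}\label{below}
Let $j\geq0$ be such that $r/4-j\in\N$. If $j=o(r^{1/3})$ as $r\to\infty$, then
\[
A(r,r/4-j,2)=O((j+1)r).
\]
\end{theorem}

The spherical version of list decoding goes back to the work of Blachman and Few \cite{BF63} on multiple packings of caps. Let $M(r,\alpha,\ell)$ denote the maximum size of a subset of the unit sphere $S^{r-1}$ having at most $\ell$ points in each of the open caps
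\[
\left\{x\in S^{r-1}:\inprod{x}{z}>\sqrt{\frac{1+\ell\alpha}{\ell+1}}\right\},\qquad z\in S^{r-1}.
\]
With this normalization, the threshold is $\alpha=0$ for every $\ell$. That is, $M(r,\alpha,\ell)$ is bounded for fixed $\alpha<0$ and exponential in $r$ for fixed $\alpha>0$, see \cite{BF63,ABP19}. When $\ell=1$, the condition says that all inner products are at most $\alpha$, so the behavior at and near the threshold is given by Rankin's theorem and \eqref{eq_balla}. We determine it for every list size. In contrast to the binary case, longer lists give no asymptotic advantage.

\begin{theorem}\label{spherical}
Let $\ell\in\N$ be fixed. If $\alpha\geq0$ and $\alpha=o(r^{-2/3})$ as $r\to\infty$, then
\[
M(r,\alpha,\ell)=(2+o(1))r.
\]
\end{theorem}

By considering the centroid of $\ell+1$ points, one sees that $M(r,\alpha,\ell)\geq M(r,\alpha,1)$. As observed in \cite{B23}, codes of Sidel'nikov \cite{S71} give $M(r,\alpha,1)=\Omega(r^{4/3})$ for some $\alpha=\Theta(r^{-2/3})$ and infinitely many $r$. Hence the exponent in Theorem~\ref{spherical} cannot be improved for any $\ell$.

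\section{Proofs}

We write $\one$ for the all-ones vector and $J$ for the all-ones matrix. The dimension enters through the following standard estimate.

\begin{lemma}\label{rank}
Let $M$ be a positive semidefinite matrix with trace $n>0$ and rank at most $r$. Then
\[
\tr(M^3)\geq\frac{n}{r}\tr(M^2)\geq\frac{n^3}{r^2}.
\]
\end{lemma}

\begin{proof}
Two applications of Cauchy--Schwarz to the nonzero eigenvalues give $n^2\leq r\tr(M^2)$ and $\tr(M^2)^2\leq n\tr(M^3)$. Both inequalities follow.
\end{proof}

We therefore want an upper bound on $\tr(M^3)$ when $M$ is the Gram matrix of an almost obtuse family. Rosenfeld's proof \cite{R91} also considers the trace of a cube, but in his setting every triple of distinct vectors contributes $0$. In ours, a triple with two negative inner products and one positive inner product contributes a positive amount, and the hypothesis says nothing about the size of negative inner products. The idea of controlling them by positive semidefiniteness before applying a trace inequality is used in \cite{B23} for $\tr(M^2)$, and a proof of Rankin's theorem based on the entrywise nonnegativity of $I-M$ can be found in \cite{NP19}. The next lemma shows that in $\tr(M^3)$, all negative entries can be discarded at the cost of a factor of $4$.

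\begin{lemma}\label{majorant}
Let $M$ be a real positive semidefinite matrix and let $X$ be a symmetric matrix such that all entries of $X-M$ are nonnegative. Then
\[
\tr(M^3)\leq4\tr(X^3).
\]
\end{lemma}

\begin{proof}
Let $H=X-M/2$. The matrix $H-M/2=X-M$ has nonnegative entries, so its cube has nonnegative trace. Expanding and using the cyclic invariance of the trace, we get
\[
\tr(X^3)\geq\tr\left((H+M/2)^3\right)-\tr\left((H-M/2)^3\right)=3\tr(HMH)+\frac14\tr(M^3).
\]
Since $H$ is symmetric, $HMH$ is positive semidefinite and thus $\tr(HMH)\geq0$.
\end{proof}

It remains to handle the positive entries. We bound the sum of their squares in each row by the Bessel-type argument that is applied to the negative entries in \cite{B23}.

\begin{lemma}\label{cube}
If $M$ is the Gram matrix of an almost obtuse family of $n$ unit vectors, then $\tr(M^3)\leq16n$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be the vectors, and let $P$ be the matrix with zero diagonal and $P_{ij}=\max(\inprod{v_i}{v_j},0)$ for $i\neq j$. The nonzero entries of $P$ form a triangle-free graph, so $\tr(P)=\tr(P^3)=0$.

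Fix $i$ and let $T=\sum_jP_{ij}^2$ and $w=\sum_jP_{ij}v_j$, so that $\inprod{v_i}{w}=T$. If $j\neq k$ and $P_{ij},P_{ik}>0$, then $\inprod{v_j}{v_k}\leq0$ by hypothesis. It follows that
\[
T^2\leq\|w\|^2=T+\sum_{j\neq k}P_{ij}P_{ik}\inprod{v_j}{v_k}\leq T,
\]
and so $T\leq1$. Summing over $i$ gives $\tr(P^2)\leq n$. Now Lemma~\ref{majorant} with $X=I+P$ yields
\[
\tr(M^3)\leq4\left(n+3\tr(P)+3\tr(P^2)+\tr(P^3)\right)\leq16n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obtuse}]
Given an almost obtuse family of size $n$ in $\R^r$, we may rescale its members to be unit vectors. Lemmas~\ref{rank} and~\ref{cube} then give $n^3/r^2\leq16n$, i.e.\ $n\leq4r$. Conversely, take the $4r$ vertices of any two regular cross-polytopes centered at the origin. Among any three of them, two belong to the same cross-polytope and have inner product $0$ or $-1$.
\end{proof}

To pass from codes to vectors, we use the fact that the radius of three binary words is determined by their diameter. The first part of the following proof is an integer version of the argument given in \cite{ABP19}.

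\begin{lemma}\label{embedding}
Let $e\geq0$ be an integer. There is a set of $A(r,e,2)$ unit vectors in $\R^{r+1}$ such that among any three of them, some two have inner product at most $1-\frac{4(e+1)}{r+1}$.
\end{lemma}

\begin{proof}
We claim that any words $x,y,z$ with pairwise distances at most $2e$ lie in a ball of radius $e$. Let $m$ be their coordinatewise majority and let $a,b,c$ be the distances from $m$ to $x,y,z$, where we may assume that $a\geq b\geq c$. In each coordinate, at most one of the three words differs from $m$, so $a+b\leq2e$. If $a\leq e$, then $m$ is a suitable center. Otherwise, change $m$ in $a-e$ of the coordinates where it differs from $x$. The resulting word has distance $e$ from $x$ and distance at most $b+a-e\leq e$ from $y$ and $z$, which proves the claim.

Thus among any three words of a code attaining $A(r,e,2)$, some two have distance at least $2e+1$. After a parity bit is appended, this distance is at least $2e+2$. Replacing the symbols by $\pm1/\sqrt{r+1}$ turns distance $d$ into inner product $1-2d/(r+1)$, and the lemma follows.
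\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e=\lfloor r/4\rfloor$. Since $4(e+1)\geq r+1$, the vectors of Lemma~\ref{embedding} are almost obtuse, so there are at most $4(r+1)$ of them by Theorem~\ref{obtuse}.

If there is a Hadamard matrix of order $r+1\geq8$, then $r=4e+3$ and $e\geq1$. Deleting a coordinate from its rows and their negatives gives a binary code $C$ of length $r$, size $2(r+1)$, and distance at least $2e+1\geq3$. Let $C'$ be obtained by flipping the first coordinate of every word of $C$. Then $C$ and $C'$ are disjoint and every ball of radius $e$ contains at most one word of each, so $C\cup C'$ attains the bound.
\end{proof}

As in \cite{ABP19}, the lower bound in Theorem~\ref{above} rests on a triangle-free Cayley graph of the kind first constructed by Alon \cite{A94}. We use a characteristic $2$ version of a graph of Kopparty \cite{K11}, whose eigenvalues are small integer multiples of a single number. This is what keeps the words short.

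\begin{lemma}\label{cayley}
Let $q\geq2$ be a power of $2$. There is a family of $q^3$ vectors in $\{-1,1\}^{3q^3-q-2}$ such that among any three of them, some two have inner product $-(q+2)$.
\end{lemma}

\begin{proof}
Let $\Tr:\F_q\to\F_2$ be the trace, let $\psi(x)=(-1)^{\Tr(x)}$, and define
\[
S=\left\{t(x,x^2,x^3):x,t\in\F_q,\ x\neq0,\ \Tr(t)=1\right\}\subseteq\F_q^3\setminus\{0\}.
\]
Each element of $S$ determines its $x$ and $t$. Suppose that three elements $t_i(x_i,x_i^2,x_i^3)$ of $S$ sum to $0$. The vectors $(x,x^2,x^3)$ for up to three distinct nonzero $x$ are linearly independent, so after grouping equal $x_i$ we find that $t_1+t_2+t_3=0$. This is impossible, as the left side has trace $1$. Hence among any three distinct elements of $\F_q^3$, some two have a difference outside of $S\cup\{0\}$.

For $y\in\F_q^3$ and $z\in\F_q$, let $n_z(y)$ be the number of $x\neq0$ with $y_1x+y_2x^2+y_3x^3=z$, and let $f(y)=n_0(y)-n_1(y)$. Then $f(y)\geq-3$ for all $y$, and $f(0)=q-1$. The sum
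\[
\sum_{\Tr(t)=1}\psi(tz)=\frac12\sum_{t\in\F_q}(1-\psi(t))\psi(tz)
\]
equals $q/2$ if $z=0$, equals $-q/2$ if $z=1$, and vanishes otherwise. Therefore $\sum_{s\in S}\psi(y\cdot s)=qf(y)/2$, and Fourier inversion gives
\begin{equation}\label{eq_fourier}
\sum_{y\neq0}(3+f(y))\psi(y\cdot w)=
\begin{cases}
3q^3-q-2&\text{if }w=0,\\
2q^2-q-2&\text{if }w\in S,\\
-q-2&\text{otherwise.}
\end{cases}
\end{equation}
Assign to $u\in\F_q^3$ the vector in which the entry $\psi(y\cdot u)$ is repeated $3+f(y)$ times for each $y\neq0$. The vectors assigned to $u$ and $v$ have inner product \eqref{eq_fourier} with $w=u-v$, and the case $w=0$ gives their length.
\end{proof}

To reach a prescribed length, we use that for every sufficiently large multiple $m$ of $4$, there are at least $m/3$ pairwise orthogonal vectors in $\{-1,1\}^m$. In fact, de Launey and Gordon \cite{LG01} obtained $(1/2-o(1))m$ such vectors under the extended Riemann hypothesis, and Graham and Shparlinski \cite{GS08} removed this assumption.

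\begin{proof}[Proof of Theorem~\ref{above}]
The bound $4(r+1)$ follows from Theorem~\ref{main}, since $A(r,e,2)$ is nonincreasing in $e$. Suppose that $\eps>0$ and let $M$ be the Gram matrix of the $n=A(r,e,2)$ vectors of Lemma~\ref{embedding}. Among any three of them, some two have inner product at most $-4\eps$, so $(M+4\eps J)/(1+4\eps)$ is the Gram matrix of an almost obtuse family of unit vectors. Its largest eigenvalue is at least $4\eps n/(1+4\eps)$, and by Lemma~\ref{cube} the cube of this number is at most $16n$. Rearranging gives the second upper bound.

For the lower bound, let $N=r+1$, let $s=4\eps N=4(e+1)-N$, and let
\[
\mu=\min\left(N,\left(\frac{N}{s+3}\right)^{3/2}\right).
\]
Since $s$ is a nonnegative integer, we have $\mu=\Omega(\min(r,\eps^{-3/2}))$, and by taking $c$ small we may assume that $\mu$ is large. Let $q$ be the largest power of $2$ with $q^3\leq\mu/100$ and let $t=\lceil(s+3)/q\rceil$. Repeating each vector of Lemma~\ref{cayley} $t$ times uses at most
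\[
3q^3t\leq3q^2(s+3)+3q^3\leq N/2
\]
coordinates. Let $m\geq N/2-3$ be the largest multiple of $4$ not exceeding the number of coordinates still needed to reach length $N$. As $q^3\leq m/3$, we can append pairwise orthogonal vectors from $\{-1,1\}^m$ to our $q^3$ vectors, and then fill the at most $3$ remaining coordinates with ones.

Among any three of the resulting words, some two have inner product at most $3-t(q+2)\leq-s$, and hence distance at least $(N+s)/2=2e+2$. After one coordinate is deleted, the words are still distinct and no three of them lie in a ball of radius $e$. We conclude that $A(r,e,2)\geq q^3\geq\mu/800$.
\end{proof}

Below the threshold, we apply Lemma~\ref{majorant} with a slightly larger matrix $X$.

\begin{proof}[Proof of Theorem~\ref{below}]
Let $N=r+1$ and $\alpha=4j/N$, so that $\alpha=o(N^{-2/3})$. Let $M$ be the Gram matrix of the $n=A(r,r/4-j,2)$ vectors of Lemma~\ref{embedding}. The pairs with inner product greater than $\alpha$ form a triangle-free graph. The neighbors of any vertex thus have pairwise inner products at most $\alpha$, so by \eqref{eq_balla} all degrees are at most $(2+o(1))N$.

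Let $Q$ be obtained from $M$ by replacing every off-diagonal entry that is at most $\alpha$ with $0$. Triangle-freeness gives $\tr(Q^3)=3\tr(Q^2)-2n\leq3\tr(M^2)$. For large $N$, each row of $Q$ has at most $3N$ nonzero entries, so $\|Q\one\|^2\leq3N\tr(M^2)$ by Cauchy--Schwarz. Moreover, we have $2\alpha^2n\inprod{Q\one}{\one}\leq\alpha\|Q\one\|^2+\alpha^3n^3$. Lemma~\ref{majorant} with $X=Q+\alpha J$ now gives
\begin{align*}
\frac14\tr(M^3)&\leq\tr(Q^3)+3\alpha\|Q\one\|^2+3\alpha^2n\inprod{Q\one}{\one}+\alpha^3n^3\\
&\leq(3+14\alpha N)\tr(M^2)+3\alpha^3n^3.
\end{align*}
By Lemma~\ref{rank}, we have $\tr(M^2)\leq(N/n)\tr(M^3)$ and $n^3\leq N^2\tr(M^3)$. Dividing by $\tr(M^3)$, we obtain $1/4\leq(3+56j)N/n+o(1)$, and so $n=O((j+1)r)$.
\end{proof}

We now turn to spherical codes. The case $\ell=1$ of Theorem~\ref{spherical} is proved in \cite{B23}, so we fix $L=\ell+1\geq3$. For $\alpha\geq0$, call a set of unit vectors \emph{$\alpha$-spread} if the convex hull of any $L$ of them contains a point $p$ with $\|p\|^2\leq1/L+\alpha$. If $p\neq0$ is the point of this convex hull closest to the origin, then all $L$ vectors have inner product at least $\|p\|$ with $p/\|p\|$. It follows that every set in the definition of $M(r,\alpha,\ell)$ is $\alpha$-spread. We first show that a large such set has no large positive inner products.

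\begin{lemma}\label{small}
For every $b\in(0,1)$, there exist $\alpha_0>0$ and $n_0$, depending only on $b$ and $L$, such that if $\alpha<\alpha_0$, then any two members of an $\alpha$-spread set of size at least $n_0$ have inner product at most $b$.
\end{lemma}

\begin{proof}
Define $\eta\in(0,1)$ by $\left(L-2+\frac{2}{1+b}\right)^{-1}=\frac1L+2\eta$, let $\alpha_0=\eta^2/4$, and let $\Ce$ be $\alpha$-spread. For a unit vector $z$, consider the $w\in\Ce$ with $\inprod{z}{w}>\eta$. No $L$ of them have all inner products at least $\eta^2/2$, since every convex combination would then have squared norm at least $1/L+(1-1/L)\eta^2/2>1/L+\alpha$. No $\lceil2/\eta^2\rceil$ of them have all inner products below $\eta^2/2$, since their centroid would then have norm at most $\eta$. By Ramsey's theorem, the number of such $w$ is bounded in terms of $L$ and $\eta$.

Suppose that $v_1,v_2\in\Ce$ are distinct and $\inprod{v_1}{v_2}>b$. If $n_0$ is large enough, then by the above we can greedily choose $v_3,\ldots,v_L\in\Ce$ so that all other inner products among $v_1,\ldots,v_L$ lie in $[-\eta,\eta]$. For any nonnegative weights $\omega_i$ with sum $1$, Cauchy--Schwarz gives
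\[
\Big\|\sum_i\omega_iv_i\Big\|^2\geq\frac{1+b}{2}(\omega_1+\omega_2)^2+\sum_{i\geq3}\omega_i^2-\eta\geq\frac1L+\eta,
\]
which is a contradiction.
\end{proof}

Next we show that when the positive inner products are small, little is lost by using the centroid in place of the best convex combination.

\begin{lemma}\label{centroid}
If $\{v_1,\ldots,v_L\}$ is $\alpha$-spread and has pairwise inner products at most $\beta$, where $\beta\geq0$, then
\[
\sum_{i\neq j}\inprod{v_i}{v_j}\leq L^2\alpha+8L^5\beta^2.
\]
\end{lemma}

\begin{proof}
Let $I+Z$ be the Gram matrix and let $s$ be the sum of the entries of $Z$. We may assume that $s>0$. Then the absolute values of the entries of $Z$ sum to at most $2L^2\beta$, so its operator norm satisfies $\|Z\|\leq2L^2\beta$. It therefore suffices to show that $s\leq L^2\alpha+2L\|Z\|^2$. If $\|Z\|\geq1/2$, this follows from $s\leq L\|Z\|$. Otherwise, write the weights of a convex combination of squared norm at most $1/L+\alpha$ as $\one/L+x$, where $\inprod{x}{\one}=0$. Then
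\begin{align*}
\alpha&\geq\frac{s}{L^2}+\|x\|^2+\inprod{Zx}{x}+\frac2L\inprod{Z\one}{x}\\
&\geq\frac{s}{L^2}+\frac12\|x\|^2-\frac{2}{\sqrt L}\|Z\|\,\|x\|\geq\frac{s}{L^2}-\frac2L\|Z\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spherical}]
The cross-polytope shows that $M(r,\alpha,\ell)\geq2r$. For the upper bound, fix $\delta>0$ and suppose for a contradiction that for arbitrarily large $r$, there is an $\alpha$-spread set $\Ce_0\subseteq S^{r-1}$ of size $\lceil(2+4\delta)r\rceil$. We repeatedly remove a closest pair. More precisely, let $t=\lceil\delta r\rceil$, and for $0\leq i\leq t$ let $\beta_i=\inprod{u_i}{v_i}$ be the largest inner product of two distinct members of $\Ce_i$ and let $\Ce_{i+1}=\Ce_i\setminus\{u_i,v_i\}$. We write $n_i=|\Ce_i|$ and $\sigma_i=\sum_{w\in\Ce_i}w$.

Let $\beta=\beta_t$. Since $n_t\geq(2+\delta)r$, the bound \eqref{eq_balla} gives $\beta=\Omega(r^{-2/3})$, so both $\alpha$ and $1/r$ are $o(\beta)$. We also have $\beta\leq\beta_i\leq\beta_0$, and $\beta_0=o(1)$ by Lemma~\ref{small}. Hence Lemma~\ref{centroid} shows that every $L$-element subset $S\subseteq\Ce_i$ satisfies
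\begin{equation}\label{eq_subset}
\sum_{\substack{v,w\in S\\v\neq w}}\inprod{v}{w}\leq o(\beta_i),
\end{equation}
uniformly in $i$ and $S$. For $i<t$, averaging \eqref{eq_subset} over all $S$ containing $u_i$ and $v_i$ gives
\[
2\beta_i+\frac{2(L-2)}{n_{i+1}}\inprod{u_i+v_i}{\sigma_{i+1}}+(L-2)(L-3)\frac{\|\sigma_{i+1}\|^2-n_{i+1}}{n_{i+1}(n_{i+1}-1)}\leq o(\beta_i).
\]
The third term is at least $-L^2/r$, and $n_{i+1}\geq2r$. Thus $\inprod{u_i+v_i}{\sigma_{i+1}}\leq-\beta r/L$ for large $r$, and so
\[
\|\sigma_{i+1}\|^2-\|\sigma_i\|^2=-2\inprod{u_i+v_i}{\sigma_{i+1}}-\|u_i+v_i\|^2\geq\frac{2\beta r}{L}-4\geq\frac{\beta r}{L}.
\]
Summing over $i<t$, we get $\|\sigma_t\|^2\geq\delta\beta r^2/L$. However, averaging \eqref{eq_subset} over all $L$-element subsets of $\Ce_t$ gives $\|\sigma_t\|^2\leq n_t+o(\beta r^2)=o(\beta r^2)$, which is the required contradiction.
\end{proof}

\section{Concluding remarks}

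Unions of two cross-polytopes are not the only extremal families in Theorem~\ref{obtuse}. Deaett \cite{D11} found sets attaining Rosenfeld's bound that are not unions of two orthogonal bases, and by Remark~\ref{rosenfeld} each of them gives an almost obtuse family of size $4r$. We do not know whether every almost obtuse family of $4r$ unit vectors in $\R^r$ is symmetric about the origin.

For $j=o(r^{1/3})$, it is shown in \cite{B23} that $A(r,r/4-j,1)\leq(2+o(1))r$. For lists of size two, Theorem~\ref{below} gives a linear bound only when $j$ is bounded, and we leave open whether $A(r,r/4-j,2)=O(r)$ throughout this range. Finally, while Theorem~\ref{spherical} covers every list size, our binary results depend on Lemma~\ref{embedding}, which is specific to triples. We have not determined the size of binary codes at the Plotkin point for $\ell\geq3$.

\end{document}
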